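\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\title{All equations for the face numbers of Minkowski sums of polytopes
relatively in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fukuda and Weibel found a linear equation relating the $f$-vector of a
generic Minkowski sum to those of its summands. We extend it to a
system of linear equations for the numbers of faces of each
combinatorial type in the partial sums. We prove that this system and
Euler's relations imply every other equation, linear or polynomial. As
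applications, we find all equations for $f$-vectors and for extended
$f$-vectors. For the latter, the number of independent equations linking
the sum to its summands is exponential in the dimension.
\end{abstract}

\section{Introduction}
The faces of a Minkowski sum count objects as different as Gr\"obner
bases \cite{GS} and linear regions of neural networks \cite{MRZ}. Their
numbers depend on the relative position of the summands, but certain
combinations of them do not, as long as the position is generic. In this
paper we find all such combinations.

Throughout, $d\ge2$, and polytopes and faces are nonempty. We write $P^u$
for the face of $P\subset\R^d$ on which $\langle u,\cdot\rangle$ is
maximal. Polytopes $P_1,\ldots,P_r\subset\R^d$ are \emph{relatively in
general position} if
$$
\dim(P_1^u+\cdots+P_r^u)=\dim P_1^u+\cdots+\dim P_r^u
\quad\mbox{for all }u\neq0.
$$
When the sum has dimension $d$, this is the notion used in \cite{FW}. We
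call the family \emph{admissible} if in addition every $P_i$ has
dimension $d$. For $S\subseteq[r]=\{1,\ldots,r\}$, the \emph{partial sum}
$P_S$ is $\sum_{i\in S}P_i$, with $P_\emptyset=\{0\}$.

We count the faces of a $d$-polytope $P$ in three ways, each finer than
the one before. The $f$-vector lists the numbers $f_k(P)$ of $k$-faces.
The \emph{extended $f$-vector}, or flag vector, lists the numbers
$f_U(P)$ of chains of faces whose set of dimensions is
$U\subseteq\{0,\ldots,d-1\}$. Lastly, for a polytope $Q$ of dimension less
than $d$, $f_Q(P)$ is the number of faces combinatorially equivalent to
$Q$. In each case we put $f^\delta=f(P_{[r]})-\sum_if(P_i)$.

Fukuda and Weibel \cite{FW} proved that admissible families satisfy
\begin{equation}\label{eq:FW}
\sum_{k=0}^{d-1}(-1)^kkf^\delta_k=0.
\end{equation}
Later, Weibel \cite{Weibel} expressed the $f$-vector of a sum of $r\ge d$
polytopes linearly by those of the partial sums of fewer than $d$ terms.
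Mont\'ufar, Ren and Zhang \cite{MRZ} obtained versions of his formula for
summands of any dimension and for upper faces. For families whose Cayley
complex is simplicial, there are also the Dehn--Sommerville equations of
Adiprasito and Sanyal \cite{AS} and of Karavelas and Tzanaki \cite{KT}.

Our first result contains both (\ref{eq:FW}) and Weibel's formula. A
\emph{weight} is a real function $\psi$ of the combinatorial types of
polytopes of dimension less than $d$ which vanishes on the point. It has
\emph{order less than $s$} if
$$
\sum_{S\subseteq[s]}(-1)^{|S|}\psi\Bigl(\prod_{i\in S}Q_i\Bigr)=0
\quad\mbox{whenever }\dim Q_1+\cdots+\dim Q_s<d,
$$
where products are Cartesian. We define
$$
\Phi_\psi(P)=\sum_{F\subsetneq P}(-1)^{\dim F}\psi(F)
$$
if $\dim P=d$, and
$\Phi_\psi(P)=\sum_{F\subseteq P}(-1)^{\dim F}\psi(F)-(-1)^d\psi(P)$ if
$\dim P<d$.

\begin{thm}\label{thm:eq}
If $P_1,\ldots,P_r\subset\R^d$ are relatively in general position and the
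weight $\psi$ has order less than $r$, then
$$
\sum_{S\subseteq[r]}(-1)^{|S|}\Phi_\psi(P_S)=0.
$$
\end{thm}

Every weight has order less than $d$. This gives Weibel's formula and
extends it to all $f_U$ and $f_Q$. At the other extreme, a weight has
order less than $2$ when it is \emph{additive}, that is, when
$\psi(Q\times Q')=\psi(Q)+\psi(Q')$.

\begin{cor}\label{cor:add}
If $P_1,\ldots,P_r$ are relatively in general position and $\psi$ is
additive, then $\Phi_\psi(P_{[r]})=\sum_i\Phi_\psi(P_i)$. In particular,
admissible families satisfy
\begin{equation}\label{eq:facets}
\sum_{k=1}^{d-1}(-1)^kf^\delta_{k-1,k}=0.
\end{equation}
\end{cor}

The choice $\psi=\dim$ gives (\ref{eq:FW}), as well as its version in
\cite{FW} for summands of lower dimension.

Our main theorem says that no equation is missing. Recall that every
$d$-polytope satisfies Euler's relations
\begin{equation}\label{eq:euler}
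\sum_{F\subsetneq P}(-1)^{\dim F}=1-(-1)^d,\qquad
\sum_{F\subseteq P}(-1)^{\dim F}f_Q(F)=0\quad(\dim Q<d).
\end{equation}
Grouping faces by type turns these, and the equations of
Theorem~\ref{thm:eq}, into linear equations in the numbers $f_Q(P_S)$,
$S\ne\emptyset$. By a \emph{polynomial equation} in these numbers we mean
one in finitely many linear forms $\sum_Qc_Qf_Q(P_S)$, with arbitrary real
$c_Q$. It \emph{follows} from a system if every finitely supported real
solution of the system satisfies it.

\begin{thm}\label{thm:main}
Every polynomial equation in the numbers $f_Q(P_S)$ which holds for all
admissible families of $r$ polytopes in $\R^d$ follows from
Theorem~\ref{thm:eq}, applied to the subfamilies, and from
(\ref{eq:euler}), applied to the partial sums.
\end{thm}

We apply this to the two coarser counts. In the next two statements, $r$
and $d$ are fixed, and an equation is \emph{valid} if it holds for all
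admissible families.

\begin{thm}\label{thm:f}
The equations
\begin{equation}\label{eq:f}
\sum_{\emptyset\ne S\subseteq T}(-1)^{|S|}
\sum_{k=0}^{d-1}(-1)^k\binom kmf_k(P_S)=0
\qquad(T\subseteq[r],\ 1\le m<|T|)
\end{equation}
are valid. With Euler's equation, they imply every valid polynomial
equation in the $f$-vectors of the partial sums. One which involves only
the sum and the summands follows from Euler's equation and (\ref{eq:FW}).
\end{thm}

When the Cayley complex is simplicial, (\ref{eq:f}) can also be extracted
from the Dehn--Sommerville equations of \cite{AS,KT}. The point of
Theorem~\ref{thm:f} is that these equations, and no others, hold in
general.

For extended $f$-vectors the answer is much larger. Define integers
$\ell_n$ and $w_{d,m}$ by
$$
\prod_{n\ge1}\frac1{(1-t^n)^{\ell_n}}=\frac1{1-t-t^2},\qquad
\sum_{d,m}w_{d,m}\,t^{d-1}x^m=
\frac1{1-t^2}\prod_{n\ge1}\frac1{(1-xt^n)^{\ell_n}}.
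$$

\begin{thm}\label{thm:flag}
The linear functions of the extended $f$-vectors of $d$-polytopes have an
explicit basis $\{1\}\cup B_1\cup\cdots\cup B_{d-1}$, with
$|B_m|=w_{d,m}$, such that the equations
\begin{equation}\label{eq:flag}
\sum_{\emptyset\ne S\subseteq T}(-1)^{|S|}\Phi(P_S)=0
\qquad(T\subseteq[r],\ \Phi\in B_m,\ m<|T|)
\end{equation}
are valid. With the Bayer--Billera relations \cite{BB}, they imply every
valid polynomial equation in the extended $f$-vectors of the partial
sums. For $r\ge2$, one which involves only the sum and the summands
follows from the Bayer--Billera relations and the $w_{d,1}$ independent
equations $\Phi(P_{[r]})=\sum_i\Phi(P_i)$, $\Phi\in B_1$.
\end{thm}

Let $\varphi$ be the golden ratio. Taking logarithms gives
$\sum_{k|n}k\ell_k=\varphi^n+(-\varphi)^{-n}$, and so
$w_{d,1}=\ell_{d-1}+\ell_{d-3}+\cdots\sim\varphi^d/d$. The first values are
$$
\begin{array}{c|ccccccccccc}
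d&2&3&4&5&6&7&8&9&10&11&12\\\hline
w_{d,1}&1&1&2&2&4&4&8&9&16&20&34
\end{array}
$$
Equation (\ref{eq:FW}) accounts for one of these in each dimension.

\section{Euler integrals}\label{sec:int}
We use the ring of polytopes of Buchstaber and Erokhovets \cite{BE}. Let
$\cP=\bigoplus_n\cP_n$ be the real vector space whose basis is the set of
combinatorial types $[Q]$, graded by dimension, with product
$[Q][Q']=[Q\times Q']$. Its unit $1$ is the point. Weights are the linear
forms on $\cP_{<d}$ which vanish on $1$. Define linear maps by
$$
\eps[Q]=1,\qquad D[Q]=\sum_{F\subseteq Q}(-1)^{\dim F}[F],\qquad
\beta=\mathrm{id}-(-1)^dD.
$$
Both $\eps$ and $D$ are ring homomorphisms, because the faces of a product
are the products of faces. Euler's equation for the intervals of a face
lattice gives $\eps D=\eps$ and $D^2=\mathrm{id}$, whence
$D\beta=(-1)^{d-1}\beta$. For a $d$-polytope $P$,
\begin{equation}\label{eq:beta}
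\beta[P]=\sum_{\dim Q<d}(-1)^{d-1-\dim Q}f_Q(P)[Q].
\end{equation}
For every $P\subset\R^d$, we have $\Phi_\psi(P)=(-1)^{d-1}\psi(\beta[P])$.

The Euler characteristic $\chi$ is finitely additive on finite unions of
relatively open polyhedra, and equals $(-1)^k$ on a relatively open
polyhedron of dimension $k$ (see \cite[Section~14.4]{SW}). Suppose
$g:\R^d\setminus\{0\}\to\cP$ takes finitely many values, each on such a
union. Its Euler integral \cite{Viro}, with the sign appropriate to the
unit sphere, is
$$
\int g=-\sum_{v\in\cP}\chi(g^{-1}(v))\,v.
$$
It is linear in $g$.

\begin{lem}\label{lem:int}
For every polytope $P\subset\R^d$, we have $\int[P^u]=\beta[P]$.
\end{lem}
\begin{proof}
The normal cones $\{u:P^u=F\}$ partition $\R^d$. They are relatively open
of dimension $d-\dim F$, and the origin lies in the one with $F=P$. The
integral is therefore $[P]-\sum_F(-1)^{d-\dim F}[F]$.
\end{proof}

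\section{Proof of the equations}\label{sec:eq}
The two ingredients of this section come from \cite{FW}: proper faces of
the sum are products, and alternating sums over a fan are unchanged by
subdivision. We use them with values in $\cP$.

For $s\ge1$, let $J_s\subseteq\cP_{<d}$ be the span of the products
$$
([Q_1]-1)\cdots([Q_s]-1),\qquad\dim Q_1+\cdots+\dim Q_s<d.
$$
A weight has order less than $s$ exactly when it vanishes on $J_s$. We
have $J_s=0$ for $s\ge d$, and $J_{s+1}\subseteq J_s$ because
$(x-1)(y-1)=(xy-1)-(x-1)-(y-1)$. Also
$D([Q]-1)=\sum_{F\subseteq Q}(-1)^{\dim F}([F]-1)$, so $D$ preserves $J_s$.
We may thus define
$$
W_s=\beta(J_s)=\{x\in J_s:Dx=(-1)^{d-1}x\}.
$$
For a family $P_1,\ldots,P_r$ and $\emptyset\ne T\subseteq[r]$, put
\begin{equation}\label{eq:mu}
\mu_T=\sum_{S\subseteq T}(-1)^{|T|-|S|}\beta[P_S].
\end{equation}

\begin{lem}\label{lem:mu}
If the family is relatively in general position, then $\mu_T\in W_{|T|}$.
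\end{lem}
\begin{proof}
For $u\ne0$, the direction spaces of the faces $P_i^u$ are independent and
lie in $u^\perp$. Hence $[P_S^u]=\prod_{i\in S}[P_i^u]$ and
$\sum_i\dim P_i^u<d$. By Lemma~\ref{lem:int},
$$
\mu_T=\int\prod_{i\in T}([P_i^u]-1)\in J_{|T|}.
$$
As $\mu_T$ is in the image of $\beta$, we also have
$D\mu_T=(-1)^{d-1}\mu_T$.
\end{proof}

\begin{quote}
\textbf{Theorem~\ref{thm:eq}}~
\emph{If $P_1,\ldots,P_r\subset\R^d$ are relatively in general position
and the weight $\psi$ has order less than $r$, then
$\sum_{S\subseteq[r]}(-1)^{|S|}\Phi_\psi(P_S)=0$.}
\end{quote}
\begin{proof}
Up to sign the sum is $\psi(\mu_{[r]})$, and $\psi$ vanishes on
$J_r\supseteq W_r$.
\end{proof}

Inverting (\ref{eq:mu}) gives, for every weight,
\begin{equation}\label{eq:inv}
\Phi_\psi(P_{[r]})-\sum_i\Phi_\psi(P_i)=(-1)^{d-1}\sum_{|T|\ge2}\psi(\mu_T).
\end{equation}
The right side is zero if $\psi$ is additive. The number of facets, taken
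to be $0$ for a point, is an additive weight, and it yields
(\ref{eq:facets}). This proves Corollary~\ref{cor:add}.

\section{Completeness}\label{sec:complete}
Fix $r$. A family $\cA$ relatively in general position has a vector
$$
\mu(\cA)=(\mu_T)_T\in\bW=\bigoplus_{\emptyset\ne T\subseteq[r]}W_{|T|}.
$$
Let $X$ be the set of these vectors for admissible families. We show first
that $X$ satisfies no linear equation inside $\bW$, and then that it
satisfies no polynomial one.

The first lemma lets us test linear equations on summands of lower
dimension. It adds generic segments, an operation used by Billera,
Ehrenborg and Readdy \cite{BER} to span the space of extended $f$-vectors.

\begin{lem}\label{lem:ramsey}
If $\cA=(P_1,\ldots,P_r)$ is relatively in general position, with summands
of any dimension, then $\mu(\cA)$ lies in the affine hull of $X$.
\end{lem}
\begin{proof}
Choose segments $I_1,I_2,\ldots$ so that $P_1,\ldots,P_r,I_1,\ldots,I_n$ are
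relatively in general position for every $n$. At each step it suffices to
avoid the finitely many direction spaces of faces of dimension less than
$d$ of the preceding sum. For a finite set $V$ of indices, let
$Z_V=\sum_{j\in V}I_j$ and
$$
c_S(V)=\sum_{V'\subseteq V}(-1)^{|V|-|V'|}\beta[P_S+Z_{V'}]
=\int[P_S^u]\prod_{j\in V}([I_j^u]-1).
$$
No $u\ne0$ is orthogonal to $d$ of the segments, so $c_S(V)=0$ for
$|V|\ge d$. For $|V|<d$, the polytopes involved have boundedly many
vertices, so the tuple $(c_S(V))_{S\subseteq[r]}$ takes finitely many
values. By Ramsey's theorem, after passing to an infinite subsequence of
the segments, $c_S(V)=c_{S,|V|}$ depends only on $S$ and $|V|$.

Let $\cA(n)=(P_i+Z_{V_i})_i$, where $V_1,\ldots,V_r$ are disjoint sets of
size $n$. This family is relatively in general position, and it is
admissible for $n\ge d$. The value of $\beta$ on its partial sum of index
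$S$ is
$$
\sum_{k=0}^{d-1}\binom{n|S|}{k}c_{S,k}.
$$
Thus $\mu(\cA(n))$ is a polynomial in $n\ge0$ of degree less than $d$. By
Lagrange interpolation, its value at $n=0$ is an affine combination of its
values at $n=d,\ldots,2d-1$.
\end{proof}

\begin{lem}\label{lem:hull}
The affine hull of $X$ is $\bW$.
\end{lem}
\begin{proof}
The hull lies in $\bW$ by Lemma~\ref{lem:mu}. By Lemma~\ref{lem:ramsey}
for a family of points, it contains $0$ and is a linear space. We show by
induction on $|T|$ that it contains the summand of $\bW$ of index $T$.

Take polytopes $Q_i$, $i\in T$, of total dimension less than $d$. Place
them in independent subspaces of $\R^d$, and let the other members of the
family be points. This family is relatively in general position, so its
vector lies in the hull. Its components are
$$
\mu_{T'}=\beta\prod_{i\in T'}([Q_i]-1)\quad\mbox{if }T'\subseteq T,
\qquad\mu_{T'}=0\quad\mbox{otherwise}.
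$$
By induction we can subtract the components with $T'\subsetneq T$. As the
$Q_i$ vary, the remaining component spans $\beta(J_{|T|})=W_{|T|}$.
\end{proof}

For polynomial equations, we will find large grids inside $X$. We need two
facts on perturbations.

\begin{lem}\label{lem:pert}
\emph{(a)} Suppose each of the families $\cA^1,\ldots,\cA^n$ is relatively
in general position. Then so is the union of the families $g_j\cA^j$, for
all $(g_j)$ in a dense open subset of $GL_d(\R)^n$.

\emph{(b)} If $(P_i)_i$ is admissible and $g_1,\ldots,g_r\in GL_d(\R)$ are
close enough to the identity, then $(g_iP_i)_i$ is admissible and has the
same vector $\mu$.
\end{lem}
\begin{proof}
(a) For subspaces $M_1,\ldots,M_n$, the condition
$\dim\sum g_jM_j=\min(d,\sum\dim M_j)$ can be satisfied, and it says that
some minor is nonzero. So it holds on a dense open set. Impose it for all
choices in which $M_j$ is the direction space of a face of the sum of
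$\cA^j$. The faces of the $n$ transformed sums in a direction $u\ne0$ have
their direction spaces in $u^\perp$. These spaces do not span $\R^d$, so
they are independent. Each of them is in turn the direct sum of the spaces
coming from the members of its family.

(b) Let $\mathcal T(g)$ be the set of tuples of faces $(F_i)$ such that,
for some $u\ne0$, $(g_iP_i)^u=g_iF_i$ for all $i$. Let $\mathcal T$ be
this set at the identity. A tuple in $\mathcal T$ has independent
direction spaces, so every tuple of subfaces sums to a face of $\sum F_i$
and is also in $\mathcal T$.

Let $(F_i)\in\mathcal T$, with vector $u$. For $g$ near the identity, the
direction spaces of the $g_iF_i$ remain independent. The projection $u_g$
of $u$ onto the orthogonal complement of their sum therefore depends
continuously on $g$. It is constant on $g_iF_i$ and, by continuity,
smaller on the other vertices of $g_iP_i$. Hence
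$\mathcal T\subseteq\mathcal T(g)$.

Conversely, suppose a tuple $(F_i)$ lies in $\mathcal T(g)$ for a sequence
of $g$ tending to the identity. A limit point $u$ of the corresponding
unit vectors satisfies $F_i\subseteq P_i^u$ for all $i$, so
$(F_i)\in\mathcal T$. Thus $\mathcal T(g)=\mathcal T$ near the identity.
The new family is then admissible, and the proper faces of both sums have
the types $\prod[F_i]$, $(F_i)\in\mathcal T$. The same argument applies
to each subfamily.
\end{proof}

A \emph{move} is a pair of admissible families $\cA=(A_i)$, $\cB=(B_i)$
for which there is a closed convex cone $K$, containing no line, such that
$A_i^u=B_i^u$ for all $i$ and all $u\notin K$. Its \emph{increment} is
$\mu(\cB)-\mu(\cA)$.

\begin{lem}\label{lem:moves}
The increments of moves span $\bW$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:hull}, it is enough to write $\mu(\cB)-\mu(\cA)$ as a
combination of increments for any two admissible families. Starting from
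either of them, we reach $(\conv(A_i\cup B_i))_i$ in finitely many steps,
each adding one point to one polytope. Apply a map $g_i$ close to the
identity to the $i$th member of all these families. By
Lemma~\ref{lem:pert}(a) for families with one member, we can make them all
admissible. By Lemma~\ref{lem:pert}(b), $\mu(\cA)$ and $\mu(\cB)$ are
unchanged.

Each step is now a move. Indeed, $\conv(A\cup\{v\})^u=A^u$ outside the cone
$$
K=\{u:\langle u,v\rangle\ge\langle u,x\rangle\mbox{ for all }x\in A\},
$$
and $K$ contains no line because $\dim A=d$.
\end{proof}

The next lemma shows that any number of moves can be performed
independently within a single family.

\begin{lem}\label{lem:cube}
Let $v_1,\ldots,v_n$ be increments of moves, not necessarily distinct.
There is $v_0\in X$ such that $v_0+\sum_j\eta_jv_j\in X$ for all
$\eta\in\{0,1\}^n$.
\end{lem}
\begin{proof}
Let the $j$th move be $(\cA^j,\cB^j)$, with cone $K_j$. Let $O_j$ be the
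open cone of all $u\notin K_j$ for which every $(A_i^j)^u$ is a vertex.
Applying one invertible linear map to all polytopes of a move preserves
its increment, and acts on $K_j$ and $O_j$ by the inverse transpose. We
use this freedom to arrange that
\begin{equation}\label{eq:sep}
K_j\setminus\{0\}\subseteq O_l\quad\mbox{for all }j\ne l.
\end{equation}

Choose a linear hyperplane $H_j$ which meets $K_j$ only at $0$ and is not
the orthogonal complement of an edge direction of any $A^j_i$. Then
$O_j\cap H_j$ is open and dense in $H_j$. Choose $e_j\notin H_j$ on the
side of $K_j$. Then $K_j$ is the cone over $e_j+C_j$ for some compact set
$C_j\subset H_j$. Let $\pi_j$ be the projection onto $H_j$ along $e_j$.
The sets $\pi_l^{-1}(O_l)$ are open and dense in $\R^d$. After applying a
generic linear map to each quadruple $(K_j,O_j,H_j,e_j)$, we may therefore
assume that $\pi_l(e_j)\in O_l$ for all $j\ne l$.

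Let $h_{j,t}$ fix $e_j$ and multiply $H_j$ by $t>0$. As $t\to0$ we have
$t\,h_{l,t}^{-1}\to\pi_l$, and so
$$
t\,h_{l,t}^{-1}h_{j,t}(e_j+c)=t\,h_{l,t}^{-1}(e_j+tc)
\longrightarrow\pi_l(e_j)\in O_l
$$
uniformly for $c\in C_j$. For small $t$, the cones $h_{j,t}K_j$ and
$h_{l,t}O_l$ thus satisfy (\ref{eq:sep}).

By compactness, (\ref{eq:sep}) survives small perturbations of the linear
maps. By Lemma~\ref{lem:pert}(a), we may then also assume that each of the
$2^n$ unions obtained by choosing $\cA^j$ or $\cB^j$ for every $j$ is
relatively in general position. Consequently the polytopes
$$
P_i(\eta)=\sum_{j:\,\eta_j=0}A_i^j+\sum_{j:\,\eta_j=1}B_i^j
\qquad(i\in[r])
$$
form an admissible family for each $\eta$. For $u\ne0$ and
$S\subseteq[r]$, we claim that
$$
[P_S(\eta)^u]-[P_S(0)^u]=\sum_j\eta_j\bigl([(B_S^j)^u]-[(A_S^j)^u]\bigr).
$$
If $u$ lies in no $K_j$, both sides are zero. If $u\in K_j$, then by
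(\ref{eq:sep}) the other moves contribute only points, and both sides
equal the $j$th term. Integrating by Lemma~\ref{lem:int} gives the result,
with $v_0$ the vector of the family $(P_i(0))_i$.
\end{proof}

\begin{lem}\label{lem:dense}
Let $\lambda:\bW\to\R^k$ be linear. A polynomial $p$ which vanishes on
$\lambda(X)$ vanishes on $\lambda(\bW)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:moves}, there are increments $v_1,\ldots,v_q$ whose
images span $\lambda(\bW)$. Let $e\ge\deg p$ be a positive integer, and
apply Lemma~\ref{lem:cube} with each $v_j$ repeated $e$ times. The
polynomial $p(\lambda v_0+\sum c_j\lambda v_j)$ in $c$ has degree at most
$e$ and vanishes on $\{0,\ldots,e\}^q$. It is therefore zero.
\end{proof}

The main theorem follows:

\begin{quote}
\textbf{Theorem~\ref{thm:main}}~
\emph{Every polynomial equation in the numbers $f_Q(P_S)$ which holds for
all admissible families of $r$ polytopes in $\R^d$ follows from
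Theorem~\ref{thm:eq}, applied to the subfamilies, and from
(\ref{eq:euler}), applied to the partial sums.}
\end{quote}
\begin{proof}
Take a finitely supported solution of these linear equations. Substitute
it for the $f_Q(P_S)$ in (\ref{eq:beta}) to obtain elements
$b_S\in\cP_{<d}$. Put $b_\emptyset=\beta(1)$, and define $\mu_T$ from the
$b_S$ as in (\ref{eq:mu}). This is an invertible affine change of
variables.

The first relation in (\ref{eq:euler}) says that
$\eps b_S=\eps b_\emptyset$. The second says, coefficient by coefficient,
that $Db_S=(-1)^{d-1}b_S$. Hence $\eps\mu_T=0$ and
$D\mu_T=(-1)^{d-1}\mu_T$. The equations of Theorem~\ref{thm:eq} for the
subfamily $T$ say that every linear form vanishing on $\R1+J_{|T|}$
vanishes on $\mu_T$. So $\mu_T\in\R1+J_{|T|}$, and $\eps\mu_T=0$ forces
$\mu_T\in J_{|T|}$. Thus $(\mu_T)_T\in\bW$, and Lemma~\ref{lem:dense}
applies.
\end{proof}

In the applications we use completeness in the following form.

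\begin{lem}\label{lem:crit}
Let $\Psi=\Psi_1\sqcup\cdots\sqcup\Psi_{d-1}$ be a finite set of weights,
those in $\Psi_m$ having order less than $m+1$. Suppose that
$\Psi_s\cup\cdots\cup\Psi_{d-1}$ is linearly independent on $W_s$ for every
$s$. Then every valid polynomial equation in the numbers $\Phi_\psi(P_S)$,
$\psi\in\Psi$, $S\ne\emptyset$, follows from the valid equations
$$
\sum_{\emptyset\ne S\subseteq T}(-1)^{|S|}\Phi_\psi(P_S)=0
\qquad(\psi\in\Psi_m,\ m<|T|).
$$
For $r\ge2$, the numbers $\Phi_\psi(P_i)$ with $\psi\in\Psi$, $i\in[r]$,
and $\Phi_\psi(P_{[r]})$ with $\psi\in\Psi\setminus\Psi_1$, satisfy no
nontrivial valid polynomial equation.
\end{lem}
\begin{proof}
Change variables from the $\Phi_\psi(P_S)$ to the $\psi(\mu_T)$. The
displayed equations say that the variables with $\psi\in\Psi_m$ and
$m<|T|$ are zero. The others are independent linear forms on $\bW$, so by
Lemma~\ref{lem:dense} no nonzero polynomial in them vanishes on $X$. The
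numbers in the last statement are also independent linear forms on $\bW$.
Indeed $\Phi_\psi(P_i)=\pm\psi(\mu_{\{i\}})$, and by (\ref{eq:inv}),
$\Phi_\psi(P_{[r]})$ is the only one which involves the free variable
$\psi(\mu_{\{1,2\}})$.
\end{proof}

\section{Application to $f$-vectors}\label{sec:f}
Here the weights depend only on the dimension.

\begin{quote}
\textbf{Theorem~\ref{thm:f}}~
\emph{The equations (\ref{eq:f}) are valid. With Euler's equation, they
imply every valid polynomial equation in the $f$-vectors of the partial
sums. One which involves only the sum and the summands follows from
Euler's equation and (\ref{eq:FW}).}
\end{quote}
\begin{proof}
Let $\rho:\cP\to\R[t]$ be the ring homomorphism $[Q]\mapsto(1+t)^{\dim Q}$.
The coefficient of $t^m$, $m\ge1$, is the weight
$\psi_m(Q)=\binom{\dim Q}m$. Every element of $\rho(J_s)$ is divisible by
$t^s$, so $\psi_m$ has order less than $m+1$. This proves (\ref{eq:f}).

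Let $I$, $\triangle$ and $\square$ be a segment, a triangle and a square.
Put $x=[I]-1$ and $y=[\square]-[\triangle]$. Then $Dx=-x$, $Dy=y-x$,
$\rho(x)=t$ and $\rho(y)=0$. We have $x^{d-1}\in J_{d-1}$, and
$x^{m-1}y\in J_m$ for $1\le m\le d-2$. Moreover
$$
\rho\beta(x^{d-1})=2t^{d-1},\qquad\rho\beta(x^{m-1}y)=-(-1)^{d+m}t^m.
$$
So $\rho(W_s)$ contains $t^s,\ldots,t^{d-1}$, and
$\psi_s,\ldots,\psi_{d-1}$ are independent on $W_s$. By triangularity,
$\Phi_{\psi_1},\ldots,\Phi_{\psi_{d-1}}$ are affine coordinates on the
hyperplane defined by Euler's equation. Lemma~\ref{lem:crit} with
$\Psi_m=\{\psi_m\}$ gives the remaining statements.
\end{proof}

\section{Application to extended $f$-vectors}\label{sec:flag}
Let $\cR_n$ be the quotient of $\cP_n$ by the common kernel of the $f_U$,
$U\subseteq\{0,\ldots,n-1\}$, where $f_\emptyset=\eps$. Let
$\cR=\bigoplus\cR_n$. We rely on two known results.

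\begin{thm}[Bayer and Billera \cite{BB}]\label{thm:BB}
The Bayer--Billera relations define the affine hull of the extended
$f$-vectors of $n$-polytopes, and $\sum_n(\dim\cR_n)t^n=1/(1-t-t^2)$.
\end{thm}

\begin{thm}[Buchstaber and Erokhovets \cite{BE}]\label{thm:BE}
The product of $\cP$ descends to $\cR$, which is a polynomial ring with
$\ell_n$ homogeneous generators of degree $n$ for each $n\ge1$.
\end{thm}

As in \cite{BE}, let $\partial_k[Q]$ be the sum of the faces of $Q$ of
codimension $k$. The forms $f_U$ on $\cP_n$ are the forms
$\eps\partial_{k_1}\cdots\partial_{k_p}$ with $k_i\ge1$ and $\sum k_i\le n$.
It follows that $\eps$, the $\partial_k$ and $D$ descend to $\cR$. We first
compute the dimension of the image $\overline W_s$ of $W_s$ in $\cR$.

\begin{lem}\label{lem:dim}
$\dim\overline W_s=\sum_{m\ge s}w_{d,m}$.
\end{lem}
\begin{proof}
Let $x_j$ be the generators of Theorem~\ref{thm:BE}, of degrees $n_j$, and
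put
$$
y_j=\tfrac12\bigl(\mathrm{id}+(-1)^{n_j}D\bigr)(x_j-\eps(x_j)).
$$
Then $\eps(y_j)=0$, $Dy_j=(-1)^{n_j}y_j$, and $y_j-x_j\in\cR_{<n_j}$. Give
$y_j$ the degree $n_j$. The monomials in the $y_j$ of degree at most $n$
form a basis of $\cR_{\le n}$. The nonconstant ones form a basis of
$\cR_{\le n}\cap\ker\eps$, which is the span of the elements $[Q]-1$ with
$\dim Q\le n$. Therefore the image of $J_s$ has as a basis the monomials
of degree less than $d$ with at least $s$ factors. The map $\beta$ doubles
those of degree $d-1,d-3,\ldots$ and annihilates the others. By definition,
$w_{d,m}$ counts the monomials of these degrees with $m$ factors.
\end{proof}

We now construct the weights from derivations of $\cP$. One derivation is
$N[Q]=(\dim Q)[Q]$. For the others, note that
$E(t)=\sum_{k\ge0}t^k\partial_k$ is a ring endomorphism of $\cP[t]$, and
that $E(-t)E(t)=\mathrm{id}$ by Euler's equation. Differentiate
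$E(t)(xy)=(E(t)x)(E(t)y)$, for $x,y\in\cP$, and apply $E(-t)$. This shows
that the coefficients
$$
\theta_k=\sum_{j=1}^k(-1)^{k-j}j\,\partial_{k-j}\partial_j
$$
of $E(-t)E'(t)$ are derivations. They are noncommutative power sums in the
sense of \cite{GKLLRT}. By a \emph{word} we mean a formal product of the
letters $\theta_1,\theta_3,\theta_5,\ldots$, where $\theta_k$ has degree
$k$. The next lemma is essentially due to Billera and Liu \cite{BL}.

\begin{lem}\label{lem:words}
The words of degree $n$ are linearly independent as maps
$\cP_n\to\cP_0=\R$.
\end{lem}
\begin{proof}
For even $k>0$, the identity $E(-t)E(t)=\mathrm{id}$ expresses $\partial_k$
by products of lower $\partial_j$. For odd $k$, $k\partial_k-\theta_k$ is
such an expression. So every $\partial_k$ is a combination of words of
degree $k$, and the forms $\eps\omega$, for words $\omega$ of degree at
most $n$, span the dual of $\cR_n$.

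In odd dimension, $\eps D=\eps$ expresses $2\eps$ by the $\eps\partial_j$
with $j\ge1$. So if $n-\deg\omega$ is odd, $\eps\omega$ is expressed on
$\cP_n$ by words of higher degree. The words of degree $n,n-2,\ldots$
therefore suffice to span. The generating function of all words is
$(1-t^2)/(1-t-t^2)$, so by Theorem~\ref{thm:BB} there are exactly
$\dim\cR_n$ of these. They are thus independent.
\end{proof}

Choose an ordered homogeneous basis $L_1,L_2,\ldots$ of the free Lie
algebra on $\theta_1,\theta_3,\ldots$, for instance the Lyndon basis. Each
$L_i$ acts on $\cP$ as a derivation. For $m\ge1$, let $\Psi_m$ consist of
the forms
\begin{equation}\label{eq:basis}
\psi=\eps N^aL_{i_1}\cdots L_{i_b},\qquad a+b=m,\quad i_1\le\cdots\le i_b,
\end{equation}
for which $2a+\sum_j\deg L_{i_j}\in\{d-1,d-3,\ldots\}$. Derivations vanish
on $1$, so these forms are weights. They descend to $\cR$. The basis in
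Theorem~\ref{thm:flag} is given by
$$
B_m=\{\Phi_\psi:\psi\in\Psi_m\}.
$$

\begin{lem}\label{lem:basis}
The set $\Psi_m$ consists of $w_{d,m}$ weights of order less than $m+1$,
and $\Psi=\bigcup_m\Psi_m$ is a basis of the dual of $\overline W_1$.
\end{lem}
\begin{proof}
Apply $m$ derivations to a product of $m+1$ elements of $\ker\eps$. In
every resulting term, one factor is untouched. So the weights in $\Psi_m$
vanish on $J_{m+1}$.

By the Poincar\'e--Birkhoff--Witt theorem, the ordered products
$\omega=L_{i_1}\cdots L_{i_b}$ form a basis of the formal span of the
words. Comparing with the generating function $(1-t^2)/(1-t-t^2)$, we find
$\ell_n$ elements $L_i$ of degree $n\ne2$, and $\ell_2-1$ of degree $2$. In
(\ref{eq:basis}), $N$ counts as one more element of degree $2$. So there
are $w_{d,m}$ expressions (\ref{eq:basis}) for each $m$. By
Lemma~\ref{lem:dim}, it remains to prove that they are all independent on
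$W_1$.

Suppose a nontrivial combination $\sum c_{a,\omega}\,\eps N^a\omega$
vanishes on $W_1$. It also vanishes on $1$, and hence on $\beta(\cP_{<d})$.
Let $k$ be the least degree of a product $\omega$ occurring in it, and
write $d-1=k+2q$. Consider
$$
z=4[\triangle]-3[\square].
$$
We have $\eps(z)=1$ and $E(t)z=z$, so multiplication by $z$ commutes with
$D$ and with all words. Let $x\in\cP_k$ and $0\le j\le q$. Since $k$ and
$d-1$ have the same parity, $\beta(z^jx)=z^j(2x+x')$ with $x'\in\cP_{<k}$.
A product $\omega$ sends this element to $0$ if $\deg\omega>k$, and to
$2\omega(x)z^j$ if $\deg\omega=k$. As $Nz^j=2jz^j$, we obtain
$$
\sum_{a=0}^q(2j)^a\sum_{\deg\omega=k}c_{a,\omega}\,\omega(x)=0
\qquad(j=0,\ldots,q),
$$
with $0^0=1$. This is a Vandermonde system, so each inner sum is zero for
all $x\in\cP_k$. By Lemma~\ref{lem:words}, $c_{a,\omega}=0$ whenever
$\deg\omega=k$, contrary to the choice of $k$.
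\end{proof}

\begin{quote}
\textbf{Theorem~\ref{thm:flag}}~
\emph{The set $\{1\}\cup B_1\cup\cdots\cup B_{d-1}$ is a basis of the
linear functions of extended $f$-vectors, $|B_m|=w_{d,m}$, and the
equations (\ref{eq:flag}) are valid. With the Bayer--Billera relations,
they imply every valid polynomial equation in the extended $f$-vectors of
the partial sums. For $r\ge2$, one which involves only the sum and the
summands follows from the Bayer--Billera relations and the $w_{d,1}$
independent equations $\Phi(P_{[r]})=\sum_i\Phi(P_i)$, $\Phi\in B_1$.}
\end{quote}
\begin{proof}
Let $P$ be a $d$-polytope. The component of degree $k$ of $\beta[P]$ is, up
to sign, the sum of its $k$-faces. On this sum, $f_U$ takes the value
$f_{U\cup\{k\}}(P)$. So the extended $f$-vector of $P$ and the class of
$\beta[P]-\beta(1)$ in $\cR$ are affine functions of each other. By
Lemma~\ref{lem:hull} with $r=1$, these classes affinely span
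$\overline W_1$. By Lemma~\ref{lem:basis} and Theorem~\ref{thm:BB}, the
$\Phi_\psi$, $\psi\in\Psi$, are therefore affine coordinates on the space
defined by the Bayer--Billera relations. With $f_\emptyset=1$, they form
the claimed basis.

The restrictions of the weights in $\Psi$ span the dual of
$\overline W_s$, and those in $\Psi_m$ with $m<s$ restrict to zero. By
Lemma~\ref{lem:dim}, the number of the others is $\dim\overline W_s$, so
they are independent on $W_s$. Lemma~\ref{lem:crit} now gives the
remaining statements.
\end{proof}

As an example, take $d=4$. Then $\Psi_1=\{\eps\theta_1,\eps\theta_3\}$,
$\Psi_2=\{\eps N\theta_1\}$ and $\Psi_3=\{\eps\theta_1^3\}$, so two
independent equations link the sum to the summands. Every $4$-polytope
satisfies $f_1=f_0+f_2-f_3$, $f_{0,1}=2f_1$, $f_{2,3}=2f_2$ and
$f_{1,2}=f_{0,3}+2f_2-2f_3$. With these, (\ref{eq:FW}) and
(\ref{eq:facets}) become
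$$
f_2^\delta=f_0^\delta+2f_3^\delta,\qquad
f_{0,3}^\delta=4(f_0^\delta+f_3^\delta).
$$
Since $f_0,f_2,f_3,f_{0,3}$ are affine coordinates for extended
$f$-vectors in dimension $4$, these are the two equations. Given the
summands, the numbers of vertices and facets of the sum thus determine its
whole extended $f$-vector, and no further equation constrains those two
numbers.

\end{document}
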